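\documentclass[11pt]{article}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[ruled]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{\mathbb S}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hel}{\mathrm{Hel}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vt}{\vartheta}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\by}{\boldsymbol y}
\newcommand{\Os}{O^*}

\begin{document}

\title{How Many Observations Is a Prior Worth?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two questions lie behind the notion of effective prior sample size: (i) how many extra observations would an analyst without the prior need in order to do everything that can be done with it? and (ii) is that number meaningful for the prior and data in hand, or only on average? Existing measures match a chosen summary or minimize a chosen discrepancy, and they disagree with each other. We answer both questions for regular parametric models of any fixed dimension, to within $o(1)$ observations as the sample size grows. We ask for the least expected sample size with which a sequential analyst can reproduce the sampling distribution of the whole posterior, and prove matching upper and lower bounds. The answer to (i) is the expected largest eigenvalue of the \emph{observed} information in the prior, relative to one observation, minimized over adjustments in the span of Efron's statistical curvature. In general it exceeds the value suggested by Fisher information. The answer to (ii) is a dichotomy. If the curvature vanishes, as in exponential families, every efficient procedure uses the same number of extra observations conditionally on the prior and the data. This number has a closed form and can be negative. If the curvature does not vanish, efficient procedures can disagree about it.
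\end{abstract}

\section{Motivation}\label{sec:intro}

A clinical trial that uses historical controls through a prior often recruits fewer control patients. The reduction is justified by saying that the prior is worth so many patients. This is a strong claim: it says that a team without the prior would need that many more patients to be in the same position, and that fewer would not do.

For a conjugate prior built from $z$ earlier observations of the same kind, the claim is true with the number $z$. Beyond that case there are many definitions of effective prior sample size (EPSS). They give very different numbers, and under prior--data conflict they move in opposite directions; see the comparisons in \citet{neuenschwander2020} and \citet{das2026}. To our knowledge, none has been shown to be the number that makes the claim true.

\citet{jones2022} made two proposals from which this paper starts. The first is that EPSS should refer to real sampling effort, namely the further data that another researcher would have to collect to match our posterior. The second, in the spirit of \citet{efron1978}, is that EPSS should be an observed quantity, conditional on the analysis actually performed. Their hypothetical researchers follow a prescribed protocol: each collects a fixed number of extra observations and reports a baseline posterior. The match is imperfect, and the resulting number depends on the protocol and on the discrepancy.

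Here we let the other researcher use \emph{any} sequential procedure, require a match so close that a single observation would be noticed, and ask for the least expected cost. We call this cost the price of the prior. Theorem~\ref{thm:main} determines it. No conjugacy or exponential family structure is assumed, the data may be discrete or continuous, and the answer does not depend on a loss function or a parametrization. Theorem~\ref{thm:observed} shows that an observed price is determined, whatever the source of the prior, exactly when the model has zero statistical curvature.

Our results are limits as the current sample grows with the prior held fixed. They concern the joint posterior of all the parameters. They measure the effort that a prior saves, which differs from the distance by which it moves an estimate. Section~\ref{sec:discussion} returns to these points.

Section~\ref{sec:background} reviews earlier work and defines the price. Section~\ref{sec:gaussian} explains the answer informally for Gaussian data, and Section~\ref{sec:theory} states the general results. Section~\ref{sec:examples} treats Beta-Binomial and regression models, and Section~\ref{sec:discussion} lists open problems. All proofs are in the appendices.

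\section{Defining the price of prior information}\label{sec:background}

\subsection{Existing methods}

\citet{clarke1996} and \citet{morita2008} match the prior to a baseline posterior from hypothetical data, using Kullback--Leibler divergence and log-density curvature respectively. \citet{reimherr2021} and \citet{wiesenfarth2020} match mean squared errors under two priors, and allow negative values. \citet{jones2022} match two posteriors in Wasserstein distance given the data, and \citet{das2026} match the coverage of credible regions. For a scalar parameter, \citet{neuenschwander2020} average the local ratio of prior information to Fisher information. They show that this average is predictively consistent, and leave vector parameters for further research. Their local ratio reappears below as a special case of the observed price.

A second literature compares experiments by simulating one from another. \citet{lecam1974} and \citet{mammen1986} studied the information in additional observations; under dimensionality conditions, the deficiency distance between $n$ and $n+r$ observations is of order $r/n$. Comparing particular procedures by differences of sample sizes is the subject of \citet{hodges1970}. The closest result to ours that we know is due to \citet{li2026}. For a finite parameter set, they show that sequential sampling reproduces another experiment exactly, at a first-order rate given by ratios of Kullback--Leibler divergences and with a square-root remainder. A prior contributes a bounded number of observations next to $n$, so we need a remainder that tends to zero, and we need it for a continuous parameter.

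Our formula involves the curvature of \citet{efron1975} and \citet{amari1982}, whose role in sequential estimation was studied by \citet{okamoto1991}. The lower bound is a conditional form of the information inequality of \citet{wald1947}. The construction borrows the shuffling of synthetic points into real data from \citet{axelrod2020}, and the averaging over orderings of a sample from the Bernoulli factory literature \citep{keane1994,nacu2005}.

\subsection{General formulation}\label{sec:setting}

Let $\Theta\subset\R^d$ be open. The current data $\by=(y_1,\dots,y_n)$ are i.i.d.\ from $P_\theta$, with density $f_\theta$. As is usual in this literature, the prior $\pi$ is regarded as a baseline prior $\pi^b>0$ updated by earlier evidence $e$:
\[
\pi(\theta)\propto\pi^b(\theta)\,g_\theta(e).
\]
Here $e$ has law $Q_\theta$ with density $g_\theta$, and is independent of $\by$ given $\theta$. We call $Q$ the historical experiment. It need not resemble $P$. For instance, $g_\theta$ may be the marginal likelihood of earlier studies in a hierarchical model. Any prior with $\pi/\pi^b$ smooth, positive and bounded arises in this way: take $e\in\{0,1\}$ with $g_\theta(1)=c\,\pi(\theta)/\pi^b(\theta)\le1/2$, and suppose that $e=1$ was observed.

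The sample spaces are standard Borel, and the following conditions hold throughout.
\begin{enumerate}
\item[(R1)] The densities $f_\theta$ and $g_\theta$ are positive and infinitely differentiable in $\theta$. For every compact $\mathcal K\subset\Theta$, multi-index $\gamma\ne0$ and integer $k\geq1$,
\[
\sup_{\theta\in\mathcal K}\E_\theta\sup_{\theta'\in\mathcal K}|\partial^\gamma\log f_{\theta'}(X)|^k<\infty,
\]
and likewise for $g$.
\item[(R2)] The map $\theta\mapsto P_\theta$ is one-to-one, and its Fisher information $I_\theta$ is nonsingular.
\end{enumerate}

\subsection{Definition of the price}\label{sec:definition}

A second analyst knows both models but has no historical evidence. She observes $X_1,X_2,\dots$ i.i.d.\ from $P_\theta$. A \emph{scheme} consists of a finite stopping time $N$ and an output $(\by,e)$ computed from $X_1,\dots,X_N$. Both may be randomized, and neither may depend on $\theta$. Let $R_{n,\theta}$ be the law of the output, and let $T_{n,\theta}=P_\theta^n\otimes Q_\theta$ be the law that it should imitate. A sequence of schemes, one for each $n$, is \emph{faithful} if
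\begin{equation}\label{eq:faithful}
\sup_{\theta\in\mathcal K}\Hel(R_{n,\theta},T_{n,\theta})=o(1/n)\qquad\text{for every compact }\mathcal K\subset\Theta,
\end{equation}
where $\Hel(R,T)^2=\int(\sqrt{dR}-\sqrt{dT})^2$. The \emph{price} of the prior information at $\theta$ is the infimum of $\liminf_n(\E_\theta N-n)$ over faithful sequences.

Under (\ref{eq:faithful}) the second analyst matches the risk of every decision rule with loss in $[0,1]$ to within $o(1/n)$, simultaneously. This is the precision needed to count observations. Indeed, $\mathcal N(\theta,1/n)$ and $\mathcal N(\theta,1/(n+r))$ are at Hellinger distance of order $1/n$ for each fixed $r\ne0$, so a tolerance of $O(1/n)$ could not distinguish any two prior sample sizes.

It would be equivalent to ask her to reproduce only the law of the posterior under $\pi$, assuming that this is proper. The posterior determines the likelihood function up to a constant, and is therefore sufficient for $(\by,e)$. She can regenerate $(\by,e)$ from it with no further observations and no increase in Hellinger error.

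Finally, the \emph{observed cost} of a scheme is
\[
\mathcal D_n=\E_\theta[N-n\mid\by,e].
\]
This is the expected number of extra observations on those occasions when the scheme delivers the prior and the dataset in hand.

\section{Gaussian illustration}\label{sec:gaussian}

\subsection{Setup}

Let $P_\theta=\mathcal N(\theta,\Id)$ and $\pi^b\propto1$, and put $J=-\nabla^2\log\pi(\bar y)$. The following argument is only heuristic. After $N$ observations the second analyst has a posterior with covariance $\Id/N$. Someone who sees only her output has a mixture of such posteriors, and mixing cannot reduce the average variance. The posterior under $\pi$ has precision close to $n\,\Id+J$. Hence, given the output, $N$ must average at least $n+\lambda_{\max}(J)$. Conversely, unwanted precision in the other directions can be removed by adding noise. This suggests that the observed price is $\lambda_{\max}(J)$, and Theorem~\ref{thm:observed} confirms it.

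\subsection{Consequences}\label{sec:gaussian_results}

A $\mathcal N(\mu_0,\Id/z)$ prior has observed price $z$, whether or not $z$ is an integer. For $d=1$, a Student prior with $\nu$ degrees of freedom, center $\mu_0$ and scale $s_0$ has observed price
\[
(\nu+1)\,\frac{\nu s_0^2-(\bar y-\mu_0)^2}{\{\nu s_0^2+(\bar y-\mu_0)^2\}^2}.
\]
This is negative when $|\bar y-\mu_0|>s_0\sqrt\nu$. A negative prior sample size thus has a literal meaning: an efficient analyst who delivers such a posterior has on average stopped before the $n$th observation.

Now suppose that the historical study measured one of the $d$ coordinates, chosen uniformly at random and recorded, with Gaussian error of precision $\tau$. Its Fisher information is $(\tau/d)\Id$, exactly that of $\tau/d$ current observations. Its price is nevertheless $\tau$. Each realized posterior has extra precision $\tau$ in some direction, and that precision has to be paid for.

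\section{Method justification and theory}\label{sec:theory}

\subsection{Observed information and curvature}

Let $\Sym$ be the space of symmetric $d\times d$ matrices. Suppressing $\theta$, write
\[
s(x)=\nabla\log f_\theta(x),\quad H(x)=-\nabla^2\log f_\theta(x),\quad u(e)=\nabla\log g_\theta(e),\quad G(e)=-\nabla^2\log g_\theta(e).
\]
The regression of $H$ on the score is the linear map $\Gamma(b)=\E[(s^\top I^{-1}b)H]$ from $\R^d$ to $\Sym$. Define
\[
A(x)=H(x)-I-\Gamma(s(x)),\qquad J(e)=G(e)-\Gamma(u(e)).
\]
The residual $A$ has mean zero and is uncorrelated with $s$. The \emph{curvature space} $V=V_\theta$ is the smallest linear subspace of $\Sym$ that contains $A(X)$ almost surely. It equals $\{0\}$ exactly when Efron's curvature vanishes at $\theta$.

The matrix $J(e)$ is the observed information in the prior. It depends on $e$ only through $\pi/\pi^b$, and its mean is the Fisher information $I^Q$ of the historical experiment. In a full exponential family with its natural parameter, $\Gamma=0$, $V=\{0\}$ and $J=-\nabla^2\log(\pi/\pi^b)$.

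For $\Xi\in\Sym$, let $\lambda(\Xi)$ be the largest eigenvalue of $I^{-1}\Xi$. Our formula for the price is
\begin{equation}\label{eq:z}
z(\theta)=\inf\Big\{\E_\theta\,\lambda\big(J(e)-\alpha(e)\big):\ \alpha\text{ integrable with values in }V_\theta,\ \E_\theta\,\alpha(e)=0\Big\}.
\end{equation}
Under reparametrization $I$, $A$ and $J$ all transform as quadratic forms, so $z$ is invariant. The function $\alpha$ has a simple interpretation. In a curved model some samples are more informative than others, and the analyst can pair the better samples with the more informative historical outcomes. This transfers information between outcomes but creates none.

\subsection{The expected price}

Call $\theta$ \emph{nonlattice} if there is no $b\ne0$ with $b\cdot s_\theta(X)\in\Z$ almost surely. This holds whenever the score has a Lebesgue density, and it can fail only exceptionally.

\begin{lemma}\label{lem:lattice}
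Lebesgue almost every $\theta\in\Theta$ is nonlattice.
\end{lemma}

\begin{thm}[The price of a prior]\label{thm:main}\leavevmode
\begin{enumerate}
\item[(a)] Every faithful sequence satisfies $\liminf_n(\E_\theta N-n)\ge z(\theta)$ at every $\theta\in\Theta$.
\item[(b)] There is a single faithful sequence with $\E_\theta N-n\to z(\theta)$ at every nonlattice $\theta$.
\end{enumerate}
In particular, the price equals $z(\theta)$ for almost every $\theta$.
\end{thm}

The theorem also tells us when Fisher information gives the right exchange rate.

\begin{corollary}\label{cor:fisher}
Always $\lambda(I^Q)\le z(\theta)\le\E_\theta\lambda(J(e))$. The equality $z(\theta)=\lambda(I^Q)$ holds for every historical experiment if and only if $V_\theta$ and $I_\theta$ together span $\Sym$.
\end{corollary}

Thus $z=I^Q/I$ in every one-parameter model. In every full exponential family with $d\ge2$, Fisher information understates the price of some historical experiments.

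\subsection{The observed price}

Call a faithful sequence \emph{efficient at $\theta$} if $\E_\theta N-n\to z(\theta)$. An observed prior sample size is well defined if all efficient sequences have the same limiting observed cost.

\begin{thm}[Observed prior sample size]\label{thm:observed}\leavevmode
\begin{enumerate}
\item[(a)] If $V_\theta=\{0\}$, every sequence that is efficient at $\theta$ satisfies $\mathcal D_n-\lambda(J(e))\to0$ in probability under $\theta$.
\item[(b)] If $\theta$ is nonlattice and $\alpha$ attains the infimum in (\ref{eq:z}), some sequence that is efficient at $\theta$ satisfies $\mathcal D_n-\lambda(J(e)-\alpha(e))\to0$ in probability under $\theta$.
\item[(c)] Suppose that $\theta$ is nonlattice and $V_\theta\ne\{0\}$. Then there is a historical experiment for which two efficient sequences have different limiting observed costs. If $d=1$, then for every historical experiment, every integrable function of $e$ with mean $z(\theta)$ is the limiting observed cost of some efficient sequence.
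\end{enumerate}
\end{thm}

By continuity, $\theta$ may be replaced in the limit in (a) by a consistent estimate $\hat\theta(\by)$. In a full exponential family with its natural parameter, the quantity to report is therefore
\begin{equation}\label{eq:obs}
z_{\rm obs}=\text{largest eigenvalue of }\ -I_{\hat\theta}^{-1}\,\nabla^2\log\frac{\pi}{\pi^b}(\hat\theta).
\end{equation}
It requires no simulation, and it does not depend on which historical experiment is imagined to have produced $\pi$. For $d=1$ and flat $\pi^b$, it is the local information ratio of \citet{neuenschwander2020} evaluated at the estimate.

\subsection{An efficient scheme}

Algorithm~\ref{algo} outlines the construction behind Theorem~\ref{thm:main}(b). The analyst edits a few points of her sample, so that the likelihood she removes imitates $g_\theta(e)$ to second order. There are two main difficulties. Edits must be chosen that waste almost no information (Appendix~\ref{app:design}). Their probabilities must also add up to one, with error $o(1/n)$, for each typical sample, so that a stopping rule can implement them (Appendix~\ref{app:local}).

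\begin{algorithm}[ht]
{\bf Step 1:} Locate $\theta$ roughly from the first $\lceil\sqrt n\rceil$ observations, and keep them as part of $\by$.\\
{\bf Step 2:} For that region, take the partition of the sample space and the finite list of edits given by Lemma~\ref{lem:design}. An edit deletes real points from some cells and inserts synthetic points into others.\\
{\bf Step 3:} Continue sampling. Once the sample size is near $n$, stop at random with the probabilities derived from the weights (\ref{eq:weight}).\\
{\bf Step 4:} Draw $e$ and a batch of edits according to these weights. Apply the edits, shuffle, and report $(\by,e)$.
\caption{Outline of a nearly efficient scheme.\label{algo}}
\end{algorithm}

\section{Further examples}\label{sec:examples}

\subsection{Beta-Binomial model}

For Bernoulli data with success probability $\theta$, the nonlattice points are the irrational ones. Suppose that $\pi/\pi^b=\sum_kc_k\theta^{a_k}(1-\theta)^{z_k-a_k}$ with $c_k>0$ and $0\le a_k\le z_k$, as for a robust mixture prior with a uniform baseline. Then (\ref{eq:obs}) becomes
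\[
z_{\rm obs}=\mathrm{mean}(z_k)-\frac{\mathrm{var}(a_k-z_k\hat\theta)}{\hat\theta(1-\hat\theta)},
\]
where the mean and variance use weights proportional to $c_k\hat\theta^{a_k}(1-\hat\theta)^{z_k-a_k}$. A single component gives the nominal value, for example $8$ for a Beta$(5,5)$ prior. Disagreement among the components that are plausible at $\hat\theta$ lowers the price.

\subsection{Linear regression model}

Let an observation consist of a covariate $W\sim\mathcal N(0,\Id)$ and a response distributed as $\mathcal N(\theta^\top W,1)$. Then $I=\Id$, $\Gamma=0$ and $A=WW^\top-\Id$, so $V=\Sym$. By Corollary~\ref{cor:fisher}, the historical study of Section~\ref{sec:gaussian_results} now has price $\tau/d$. In the Gaussian location model its price was $\tau$, although the two models have identical Fisher information. No formula in terms of $I$ and the historical experiment alone can therefore give the price.

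\section{Discussion and future work}\label{sec:discussion}

\subsection{Effort and displacement}

The observed price of a conjugate prior is its nominal sample size, however far its mean lies from the data. Such conflict makes the historical outcome improbable, but does not make it expensive to reproduce when it occurs. The measure of \citet{jones2022} is designed to respond to this displacement. It is natural to report a displacement measure alongside (\ref{eq:obs}).

\subsection{Open problems}

We have not obtained a rate in Theorem~\ref{thm:main}(b), so our results do not quantify the price in small samples. At lattice points we prove only the lower bound. Finally, reproducing the joint posterior reproduces every marginal posterior, so $z(\theta)$ bounds from above the price of inference for a parameter of interest. The exact price when only that inference must be reproduced remains open.

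\appendix

\section{Conventions and proof of Lemma \ref{lem:lattice}}

A quantity is \emph{negligible} if it is $O(n^{-k})$ for every $k$. When working near a fixed parameter, we let $M(x)$ be one plus the supremum, over a small closed ball, of the sum of the absolute partial derivatives of $\log f_\theta(x)$ of orders one to four. We define $w(e)$ in the same way from $g$. By (R1), all moments of $M$ and $w$ are locally bounded in $\theta$. Condition (R1) also justifies differentiating the expectations below under the integral sign.

\begin{proof}[Proof of Lemma \ref{lem:lattice}]
All the $P_\theta$ have the same null sets. Suppose that $b\ne0$ and $b\cdot s_\theta(X)\in\Z$ almost surely. Since $I_\theta$ is nonsingular, there is a set of tuples $(x_1,\dots,x_d)$ of positive probability for which the matrix $S_\theta$ with rows $s_\theta(x_i)$ is invertible and $S_\theta b\in\Z^d\setminus\{0\}$.

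Suppose that the lattice points have positive measure. By Fubini's theorem there are one tuple, one $m\in\Z^d\setminus\{0\}$ and a set $\Theta'$ of positive measure on which $S_\theta$ is invertible and $k_\theta(X)=b_\theta\cdot s_\theta(X)\in\Z$ almost surely, where $b_\theta=S_\theta^{-1}m$. The gradient of a smooth function vanishes almost everywhere on each level set. Hence, by Fubini's theorem again, there is $\theta\in\Theta'$ with $\nabla_\theta k_\theta(X)=0$ almost surely. But $\E_\theta\nabla_\theta k_\theta(X)=-I_\theta b_\theta\ne0$, a contradiction.
\end{proof}

\section{Proof of Theorems \ref{thm:main}(a) and \ref{thm:observed}(a)}\label{app:lower}

Fix $\theta$ and a faithful sequence. Passing to a subsequence, we may assume that $\E_\theta N\le n+C$. Write $\E$ for expectation under the scheme at $\theta$, and $\E^T$ for expectation under $T_{n,\theta}$. For an event $B$ determined by the output, put
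\[
\alpha_n(B)=\E\Big[1_B\sum_{i\le N}A(X_i)\Big]-\E^T\Big[1_B\sum_{i\le n}A(y_i)\Big]\in V.
\]
By Wald's identities, this additive set function has total value zero and is $O(\sqrt n)$ uniformly in $B$.

\begin{lemma}\label{lem:lower}
Uniformly in $B$, we have $\E[1_B(N-n)]\ge\lambda\big(\E^T[1_BJ]-\alpha_n(B)\big)-o(1)$.
\end{lemma}

\begin{proof}
Take $h$ with $h^\top Ih=1$. All estimates below are uniform in $h$ and $B$. Define $\gamma\in\R^d$ by $\gamma\cdot b=h^\top\Gamma(b)h$, and put
\[
\theta^\pm=\theta\pm h/\sqrt n+\gamma/(2n),\qquad \ell^\pm=\log(f_{\theta^\pm}/f_\theta),\qquad \tilde\ell^\pm=\log(g_{\theta^\pm}/g_\theta).
\]
Expand along the curve $t\mapsto\theta+th+t^2\gamma/2$. The odd terms cancel, so
\begin{equation}\label{eq:symm}
\ell^++\ell^-=-\frac{1+h^\top Ah}{n}+\frac{\epsilon_n}{n^2},\qquad
\tilde\ell^++\tilde\ell^-=-\frac{h^\top Jh}{n}+O\Big(\frac w{n^2}\Big),
\end{equation}
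where $|\epsilon_n(x)|\le CM(x)$. Let $\Lambda^\pm=\sum_{i\le N}\ell^\pm(X_i)$ and $\Delta^\pm=\sum_{i\le n}\ell^\pm(y_i)+\tilde\ell^\pm(e)$. We claim that
\begin{equation}\label{eq:condwald}
\E[1_B\Lambda^\pm]\le\E^T[1_B\Delta^\pm]+o(1/n).
\end{equation}

Let $\mathcal G_0$ be the event that $w(e)$ and all the $M(y_i)$ are at most $n^{1/4}$. After this truncation, each summand of $\Delta^\pm$ is $O(n^{-1/4})$ and has mean and second moment $O(1/n)$. Hence $\E^T[1_{\mathcal G_0}\exp(k\Delta^\pm)]=O(1)$ for each real $k$. It follows that $\mathcal G=\mathcal G_0\cap\{|\Delta^\pm|\le\frac12\log n\}$ has a complement of negligible probability under both $T_{n,\theta}$ and $T_{n,\theta^\pm}$.

Put $\phi=1_{\mathcal G}\Delta^\pm$. The inequality $t\le\exp(t)-1$ and Wald's likelihood ratio identity give
\[
\E[1_B\Lambda^\pm]\le\E[1_B(\phi-1)]+\E_{\theta^\pm}[1_B\exp(-\phi)].
\]
For any laws $R,T$ and bounded $\varphi$, the Cauchy--Schwarz inequality gives
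\[
\Big|\int\varphi\,d(R-T)\Big|\le2\,\Hel(R,T)\Big(\int\varphi^2dT\Big)^{1/2}+\Hel(R,T)^2\sup|\varphi|.
\]
Our two integrands are $O(\sqrt n)$ and have bounded second moments under $T_{n,\theta}$ and $T_{n,\theta^\pm}$ respectively. By faithfulness we may therefore replace the output laws by the target laws, with error $o(1/n)$. The right side becomes $\E^T[1_B\phi]-T_{n,\theta}(B\setminus\mathcal G)+T_{n,\theta^\pm}(B\setminus\mathcal G)$, which differs negligibly from $\E^T[1_B\Delta^\pm]$. This proves (\ref{eq:condwald}).

Add the two cases of (\ref{eq:condwald}) and insert (\ref{eq:symm}). Let $\bar\epsilon_n=\E\epsilon_n(X)=O(1)$. The centered sums of $\epsilon_n$ have $L^2$ norm $O(\sqrt n)$, and $n\{R_{n,\theta}(B)-T_{n,\theta}(B)\}=o(1)$. Multiplying by $-n$ gives
\begin{equation}\label{eq:almost}
(1-\bar\epsilon_n/n)\,\E[1_B(N-n)]\ge h^\top\big(\E^T[1_BJ]-\alpha_n(B)\big)h-o(1).
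\end{equation}
In particular $\E[1_B(N-n)]\ge-C\sqrt n$. Applying this also to the complement of $B$, and using $\E N\le n+C$, shows that $\E[1_B(N-n)]=O(\sqrt n)$. So the factor $1-\bar\epsilon_n/n$ may be dropped from (\ref{eq:almost}). Maximize over $h$.
\end{proof}

Let $\|\Xi\|=\max\{\lambda(\Xi),\lambda(-\Xi)\}$. Given $\varepsilon>0$, partition the range of $e$ into finitely many sets $B_i$ of positive probability, so that the conditional expectation $\bar J$ of $J$ on the partition satisfies $\E^T\|J-\bar J\|\le\varepsilon$. The function $\alpha$ equal to $\alpha_n(B_i)/Q_\theta(B_i)$ on $B_i$ is admissible in (\ref{eq:z}). Summing Lemma~\ref{lem:lower} over the $B_i$ gives
\[
\E N-n\ge\E^T\lambda(\bar J-\alpha)-o(1)\ge z(\theta)-\varepsilon-o(1).
\]
This proves Theorem~\ref{thm:main}(a).

Now let $V=\{0\}$, so that $\alpha_n=0$ and $z=\E^T\lambda(J)$. Sum Lemma~\ref{lem:lower} over the sets $B\cap B_i$. As $\bar J$ is bounded, this gives $\E[1_B\{\mathcal D_n-\lambda(\bar J)\}]\ge-\varepsilon-o(1)$ uniformly in $B$. Efficiency gives $\E[\mathcal D_n-\lambda(\bar J)]\le\varepsilon+o(1)$. Hence $\E|\mathcal D_n-\lambda(\bar J)|\le3\varepsilon+o(1)$. Also, the event $|\lambda(\bar J)-\lambda(J)|>\sqrt\varepsilon$ has probability at most $\sqrt\varepsilon+o(1)$. Letting $\varepsilon\to0$ proves Theorem~\ref{thm:observed}(a).\qed

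\section{Choice of the edits}\label{app:design}

Fix a nonlattice $\theta_0$, a number $\varepsilon>0$, and a bounded function $\alpha$ with values in $V_{\theta_0}$ and $\E_{\theta_0}\alpha=0$. Choose linear coordinates with $I_{\theta_0}=\Id$. With $\lambda$ and $J$ evaluated at $\theta_0$, put
\begin{equation}\label{eq:rho}
\rho(e)=\lambda(J(e)-\alpha(e))+\varepsilon w(e).
\end{equation}
For a partition of the sample space into cells $C_1,\dots,C_K$ of positive probability, define the following smooth functions of $\theta$:
\[
p_j=P_\theta(C_j),\qquad\sigma_j=\E_\theta[s\mid C_j],\qquad\bar H_j=\E_\theta[H\mid C_j],\qquad\Sigma_j=\mathrm{Cov}_\theta(s\mid C_j).
\]
Then $\nabla\log p_j=\sigma_j$ and $-\nabla^2\log p_j=\bar H_j-\Sigma_j$. For $v\in\R^K$ put
\[
r(v)=\sum_jv_j,\quad\sigma(v)=\sum_jv_j\sigma_j,\quad\bar H(v)=\sum_jv_j\bar H_j,\quad S(v)=\sigma(v)\sigma(v)^\top+\sum_j|v_j|\Sigma_j.
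\]
An \emph{edit} is a vector $v\in\Z^K$, with positive and negative parts $v^\pm$. It will delete $v_j^+$ points from cell $j$ and insert $v_j^-$ points into it.

When $\bar I=\sum_jp_j\sigma_j\sigma_j^\top$ is invertible, define $D:\R^d\to\R^K$ by $(Db)_j=p_j\sigma_j^\top\bar I^{-1}b$. Then $\sigma(Db)=b$ and $r(Db)=0$. For a finite set $\mathcal M$ of edits, define $\Psi_\theta:\R^{\mathcal M}\to\R^K\times\Sym$ by $\Psi_\theta\nu=\sum_v\nu_v\,(v,S(v))$.

\begin{lemma}\label{lem:design}
There are a partition, a finite set $\mathcal M$ of edits, and measurable intensities $\nu_v(e,\theta)$, $v\in\mathcal M$, with the following properties for all $e$ and all $\theta$ in a neighborhood of $\theta_0$. The matrix $\bar I$ is invertible, and $\Psi_\theta$ has a smooth right inverse $\Psi_\theta^+$. The intensities are smooth in $\theta$ and at least $c\,w(e)$ for some $c>0$. They and their first two derivatives in $\theta$ are at most $Cw(e)$ in size. Finally, $m=\sum_v\nu_vv$ satisfies
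\begin{equation}\label{eq:design}
\sigma(m)=u(e),\qquad\bar H(m)-\sum_v\nu_vS(v)=G(e),\qquad r(m)=\rho(e),\qquad\E_\theta m=(\E_\theta\rho)\,p.
\end{equation}
\end{lemma}

\begin{proof}
Unless stated otherwise, everything is evaluated at $\theta_0$. Let $\mathcal C_l$ classify $x$ by the dyadic cube of side $2^{-l}$ containing $(s(x),H(x))$, with one overflow cell for points having a coordinate outside $[-l,l)$. Absorb null cells into other cells. By martingale convergence, $\E[s\mid\mathcal C_l]\to s$ and $\E[H\mid\mathcal C_l]\to H$ in every $L^k$. So $\bar I\to\Id$, and $\tr\Sigma_{j(X)}\to0$ in every $L^k$, where $j(X)$ is the cell of $X$.

\emph{Step 1: any mean can be produced cheaply.} We claim that each unit vector $\delta_j\in\R^K$ is a finite nonnegative combination $\sum\nu_vv$ of edits whose costs $\kappa_j=\sum\nu_v\tr S(v)$ satisfy $\E\kappa_{j(X)}^2\to0$ as $l\to\infty$.

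Every proper closed subgroup of $\R^d$ lies in $\{t:b\cdot t\in\Z\}$ for some $b\ne0$. Hence the support of $s(X)$ generates a dense subgroup. Fix $R>0$ and an integer $L\ge1$. There is a finite list of integer combinations of support points that comes within $L^{-2}$ of each point of the ball of radius $R/L$. As $l\to\infty$, each support point in the list is a limit of means $\sigma_k$ of cubical cells, for which $\tr\Sigma_k\to0$. Thus for large $l$ and each $j$ with $|\sigma_j|\le R$, there is an edit $v$ with
\[
|\sigma(v)-\sigma_j/L|\le2L^{-2},\qquad\sum_k|v_k|\tr\Sigma_k\le L^{-2}.
\]
Give intensity $1$ to the edit $\delta_j-Lv$ and intensity $L$ to the edit $v$. The combination is $\delta_j$, and its cost is at most $\tr\Sigma_j+\{(R+2)^2+6\}/L$. If $|\sigma_j|>R$, use $\delta_j$ itself, at cost $\tr\Sigma_j+|\sigma_j|^2$. Letting $l$, then $L$, then $R$ tend to infinity proves the claim. Negating the edits produces $-\delta_j$ at the same cost.

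\emph{Step 2: the mean.} Equip $\Sym$ with the trace inner product. The covariance operator of $A$ is invertible on $V$, so there is a bounded, mean zero $\beta(e)\in V$ with $\E_X[\langle\beta(e),A\rangle A]=\alpha(e)$. Put
\[
\varphi_e(x)=u(e)\cdot s(x)+\langle\beta(e),A(x)\rangle,\qquad\mu_j(e)=\E_X[\varphi_e1_{C_j}].
\]
Then $\E_X\varphi_e=0$, $\E_X[\varphi_es]=u$ and $\E_X[\varphi_eH]=\Gamma(u)+\alpha$. For $\theta$ near $\theta_0$, let $\bar\mu=\mu-\E_\theta\mu$ and define
\[
m(e,\theta)=\rho(e)\,p(\theta)+\bar\mu(e)+D_\theta\big\{u_\theta(e)-\sigma_\theta(\bar\mu(e))\big\}.
\]
This satisfies the first, third and fourth equations of (\ref{eq:design}).

At $\theta_0$ we have $m_j=\E_X[\psi_e1_{C_j}]$, where $\psi_e=\rho+\varphi_e+s^\top\bar I^{-1}\{u-\sigma(\mu)\}$. As $l\to\infty$, uniformly in $e$,
\[
u-\sigma(\mu)=\E_X\big[\varphi_e(s-\E[s\mid\mathcal C_l])\big]=o(1)w,\qquad\|\psi_e\|_{L^2}\le Cw.
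\]
Therefore
\[
\bar H(m)-G=\E_X\big[\psi_e\E[H\mid\mathcal C_l]\big]-G=\rho\,\Id-(J-\alpha)+o(1)w\succeq\{\varepsilon-o(1)\}w\,\Id.
\]
Produce $m$ coordinate by coordinate using Step 1. The resulting intensities $\nu'$ satisfy
\[
\sum_v\nu'_v\tr S(v)=\sum_j|m_j|\kappa_j\le\|\psi_e\|_{L^2}\|\kappa_{j(X)}\|_{L^2}=o(1)w.
\]
We can now fix $l$ so that $\Xi(e)=\bar H(m)-G-\sum_v\nu'_vS(v)$ lies between $(\varepsilon/2)w\,\Id$ and $Cw\,\Id$ for all $e$.

\emph{Step 3: the second moment.} We have $S(kv)/k^2\to\sigma(v)\sigma(v)^\top$ as $k\to\infty$, and the directions of the vectors $\sigma(v)$ are dense. So the convex cone generated by the matrices $S(v)$ is dense in the positive semidefinite cone, and contains its interior. Cover the compact set of matrices between $(\varepsilon/4)\Id$ and $C\,\Id$ by finitely many simplices with positive definite vertices. This writes its members as nonnegative combinations of finitely many $S(v)$, with bounded measurable coefficients.

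Let $\mathcal M$ consist of these edits, the edits used in Step 2, the $\delta_j$, and all their negatives. Take $c>0$ with $c\sum_{\mathcal M}S(v)\preceq(\varepsilon/4)\Id$. Add $cw$ to every intensity $\nu'_v$. Then add intensities representing $\Xi-cw\sum_{\mathcal M}S(v)$, split equally between $v$ and $-v$. These additions leave $m$ unchanged. They give intensities $\nu(e,\theta_0)$ between $cw$ and $Cw$ that satisfy all of (\ref{eq:design}).

\emph{Step 4: nearby parameters.} The pairs $\pm v$ show that the range of $\Psi_{\theta_0}$ contains $\{0\}\times\Sym$, and the $\delta_j$ then show that $\Psi_{\theta_0}$ is onto. So a smooth right inverse exists near $\theta_0$. Put
\[
\nu(e,\theta)=\nu(e,\theta_0)+\Psi_\theta^+\Big[\big(m(e,\theta),\ \bar H_\theta(m(e,\theta))-G_\theta(e)\big)-\Psi_\theta\nu(e,\theta_0)\Big].
\]
This satisfies (\ref{eq:design}). The bracket vanishes at $\theta_0$, and its first two derivatives are $O(w)$. The stated bounds follow on a small neighborhood, after halving $c$.
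\end{proof}

\section{A locally faithful scheme}\label{app:local}

\begin{proposition}\label{prop:local}
In the setting of Appendix~\ref{app:design}, there are a neighborhood $U$ of $\theta_0$ and schemes with $N\le3n$ such that, uniformly in $\theta\in U$ and in output events $B$,
\[
\Hel(R_{n,\theta},T_{n,\theta})=O(n^{-4/3}),\qquad\E_\theta[1_B(N-n)]=\int_B\rho(e)\,dT_{n,\theta}+o(1).
\]
\end{proposition}

The proof occupies this appendix. Write $\Os(n^{-b})$ for $O(n^{-b+C_0\delta})$, where $C_0$ is an absolute constant. We fix $\delta>0$ so small that each such term below is $o(n^{-b+1/6})$, and we take $n$ large.

\subsection{Sample summaries}

The implicit function theorem gives a smooth map $t\mapsto\vt(t)$, on probability vectors near $p(\theta_0)$, with $\sum_jt_j\sigma_j(\vt)=0$ and $\vt(p(\theta))=\theta$. Put $a_j=t_j/p_j(\vt)-1$. Then
\begin{equation}\label{eq:orth}
a\cdot p(\vt)=0,\qquad a\cdot D_\vt b=0\quad\text{for all }b\in\R^d.
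\end{equation}
Choose open balls $U$ and $U_1$ about $\theta_0$, with $\overline U\subset U_1$, such that these statements and Lemma~\ref{lem:design} hold on a neighborhood of $\overline U_1$.

For a sample $\bx$, compute $\vt$ and $a$ from its cell frequencies $t$. Let $\xi_j$ be the average of $s_\vt$ over its points in $C_j$, minus $\sigma_j(\vt)$. Write $\omega(\bx)=(\vt,a,\xi)$. The \emph{fluctuation} of $\bx$ is the largest of $|a|$ and the deviations of the within-cell averages of $s_\vt$, $s_\vt s_\vt^\top$ and $H_\vt$ from their conditional means under $P_\vt$.

Consider a sample all of whose points satisfy $M\le n^\delta$. Call it \emph{good} if $\vt\in U_1$ and its fluctuation is at most $n^{-1/2+\delta}$. Call it \emph{$\theta$-typical} if $|\vt-\theta|$ and its fluctuation are both at most $\frac12n^{-1/2+\delta}$. We use two facts.
\begin{enumerate}
\item[(F1)] Uniformly for $\theta$ in compact subsets of $U_1$, a sample of size $n+\Os(1)$ from $P_\theta$ is $\theta$-typical except with negligible probability. The same is true with $\frac14$ in place of $\frac12$.
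\item[(F2)] Adding or deleting $\Os(1)$ points with $M\le n^\delta$ in a good sample changes $\omega$ and the fluctuation by $\Os(n^{-1})$.
\end{enumerate}
For (F1), apply the inequalities of Markov and Rosenthal. Except with negligible probability, all points have $M\le n^\delta$, the average of $M^2$ is bounded, and the relevant averages at $\theta$ deviate by at most $n^{-1/2+\delta/2}$. Then pass from $\theta$ to $\vt$ by the mean value theorem. The same theorem gives (F2).

\subsection{The weights}

With $m$ and $\nu$ evaluated at $\vt$, define
\[
\Omega_\vt=\E_\vt\Big[mm^\top+\sum_v\nu_vvv^\top-\mathrm{diag}(m)\Big],\qquad b=\sum_v\nu_v\sum_jv_j^-\xi_j,
\]
and the corrected intensities
\[
\tilde\nu(e,\omega)=\nu(e,\vt)+\Psi_\vt^+\Big(Db-\tfrac12\{\Omega a-D\sigma(\Omega a)\},\ 0\Big).
\]
When $a$ and $\xi$ are $\Os(n^{-1/2})$, the correction is $w\,\Os(n^{-1/2})$, so $\tilde\nu_v\ge cw/2$. By (\ref{eq:design}) and (\ref{eq:orth}), $\tilde m=\sum_v\tilde\nu_vv$ satisfies
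\begin{equation}\label{eq:corr}
\sigma(\tilde m)=u+b,\qquad a\cdot\E_\vt\tilde m=-\tfrac12a^\top\Omega a,
\end{equation}
where the expectation is over $e$ with $\omega$ fixed.

A \emph{batch} is a vector $k=(k_v)_{v\in\mathcal M}$ of nonnegative integers with $|k|=\sum_vk_v\le n^{2\delta}$. Put $k^\pm=\sum_vk_vv^\pm$ and $k^\circ=k^+-k^-$. There is an integer $L=O(n^{2\delta})$ with $|r(k^\circ)|\le L$ for all batches.

To \emph{apply} $k$ to a sample $\bx$ of size $n+r(k^\circ)$, delete $k_j^+$ uniformly chosen points from each cell $C_j$, insert $k_j^-$ independent points from $P_\vt(\cdot\mid C_j)$, and shuffle. Here $\vt=\vt(\by)$ belongs to the resulting sample $\by$, which has size $n$. It is known in advance because it depends only on cell counts. Give the outcome $(k,\by,e)$ the weight
\begin{equation}\label{eq:weight}
\Poi\big(k;\tilde\nu(e,\omega(\by))\big)\,g_\vt(e)\,\Lambda_k,\qquad
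\Lambda_k=\frac{\mathrm{Mult}(\text{counts of }\by;\,p(\vt))}{\mathrm{Mult}(\text{counts of }\bx;\,p(\vt))}.
\end{equation}
Here $\Poi$ is the mass function of independent Poisson variables, and $\mathrm{Mult}$ is the multinomial mass function. Set the weight to zero unless the operation is possible, $\by$ is good, $w(e)\le n^\delta$, and the deleted points satisfy $M\le n^\delta$.

Sum over batches with $r(k^\circ)=r$, average over the random operation, and integrate in $e$. This gives a measure $\mathsf W_r(\bx;\cdot)$ on outputs, whose total mass we denote by $W_r(\bx)$. It is symmetric in $\bx$ and does not involve $\theta$. Put
\[
R^\circ_\theta=\sum_{|r|\le L}\E_\theta\mathsf W_r(X_1,\dots,X_{n+r};\cdot).
\]

\subsection{The weights produce the right law}

We claim that, for $\theta$-typical $\by$ and $w(e)\le n^\delta$,
\begin{equation}\label{eq:density}
\frac{dR^\circ_\theta}{dT_{n,\theta}}(\by,e)=1+\Os(n^{-3/2}).
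\end{equation}
Let $Z_j(i)$ be the average, over all sets of $i$ points of $\by$ in $C_j$, of the product of $f_\vt/f_\theta$ over the set. Fix a batch $k$. Relative to $P_\theta^n$, the cell counts and $\Lambda_k$ together contribute the factor $\prod_j\{p_j(\theta)/p_j(\vt)\}^{k_j^\circ}$. Given the counts, insertion and shuffling contribute $\prod_j\{p_j(\theta)/p_j(\vt)\}^{k_j^-}Z_j(k_j^-)$. The restriction on the deleted points contributes $\prod_jP_\theta(M\le n^\delta\mid C_j)^{k_j^+}$, which differs negligibly from one. Apart from this last factor, the contribution of $k$ to (\ref{eq:density}) is therefore
\begin{equation}\label{eq:contribution}
\frac{g_\vt(e)}{g_\theta(e)}\,\Poi(k;\tilde\nu)\prod_j\Big\{\frac{p_j(\theta)}{p_j(\vt)}\Big\}^{k_j^+}Z_j(k_j^-).
\end{equation}

For $i=\Os(1)$, sampling $i$ points with and without replacement can be coupled to agree except with probability $\Os(n^{-1})$. All the products involved are $1+\Os(n^{-1/2})$. Hence $Z_j(i)=Z_j(1)^i\{1+\Os(n^{-3/2})\}$. The intensities are $O(n^\delta)$, so the cutoff $|k|\le n^{2\delta}$ has negligible effect. Summing (\ref{eq:contribution}) gives
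\begin{equation}\label{eq:pgf}
\frac{g_\vt(e)}{g_\theta(e)}\exp\Big\{\sum_v\tilde\nu_v(\Phi_v-1)+\Os(n^{-3/2})\Big\},\qquad
\Phi_v=\prod_j\Big\{\frac{p_j(\theta)}{p_j(\vt)}\Big\}^{v_j^+}Z_j(1)^{v_j^-}.
\end{equation}
Let $h=\theta-\vt$ and expand about $\vt$. With errors $\Os(n^{-3/2})$,
\[
\log\frac{p_j(\theta)}{p_j(\vt)}=h\cdot\sigma_j-\tfrac12h^\top(\bar H_j-\Sigma_j)h,\qquad
\log Z_j(1)=-h\cdot(\sigma_j+\xi_j)+\tfrac12h^\top(\bar H_j+\Sigma_j)h.
\]
Consequently
\[
\Phi_v-1=h\cdot\Big\{\sigma(v)-\sum_jv_j^-\xi_j\Big\}-\tfrac12h^\top\{\bar H(v)-S(v)\}h+\Os(n^{-3/2}).
\]
Multiply by $\tilde\nu_v$ and sum. By (\ref{eq:corr}), the coefficient of $h$ is $u+\Os(n^{-1})$. By (\ref{eq:design}), the matrix in the quadratic term is $G+\Os(n^{-1/2})$. The exponent in (\ref{eq:pgf}) is thus $\log\{g_\theta(e)/g_\vt(e)\}+\Os(n^{-3/2})$, which proves (\ref{eq:density}).

Moreover, (\ref{eq:contribution}) equals $\Poi(k;\tilde\nu)\{1+\Os(n^{-1/2})\}$. If each batch is further weighted by $r(k^\circ)$, the density therefore becomes
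\begin{equation}\label{eq:costdensity}
r(\tilde m)+\Os(n^{-1/2})=\rho(e)+\Os(n^{-1/2}).
\end{equation}

\subsection{The weights have total mass one}

For a sample $\bx$ of size $n+l$ with $|l|\le L$, define
\[
F_l(\bx)=\sum_{r\le l}\big(\text{average of }W_r\text{ over the subsamples of }\bx\text{ of size }n+r\big).
\]
We claim that there is a Lipschitz function $c_*$, independent of $n$, such that
\begin{equation}\label{eq:mass}
F_l(\bx)\le1+c_*(\vt(\bx))/n+\Os(n^{-3/2})
\end{equation}
whenever $\bx$ is good or $W_l(\bx)>0$. We also claim equality when $l=L$ and $\bx$ is $\theta$-typical for a fixed $\theta\in U_1$.

In all these cases the points of $\bx$ satisfy $M\le n^\delta$, and its fluctuation is $\Os(n^{-1/2})$ by (F2). Fix $k$ and $e$, write $r=r(k^\circ)$, and let $\by$ arise by applying $k$ to a uniform subsample of $\bx$ of size $n+r$. Replace the requirement that $\by$ be good by the requirement that the inserted points satisfy $M\le n^\delta$. This can only increase the weight, and changes nothing if $\bx$ is $\theta$-typical. The new requirement fails with negligible probability, and we condition on it.

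If $n_j$ are the counts of $\by$, then $\Lambda_k=\frac{n!}{(n+r)!}\prod_j\frac{(n_j+k_j^\circ)!}{n_j!}\,p_j(\vt(\by))^{-k_j^\circ}$. Expanding the factorials gives
\[
\Lambda_k=\prod_j\{1+a_j(\by)\}^{k_j^\circ}\Big\{1+\frac{c_1}{n}+\Os(n^{-3/2})\Big\},\qquad
c_1=\sum_j\frac{k_j^\circ(k_j^\circ+1)}{2p_j(\vt(\bx))}-\frac{r(r+1)}2.
\]
So the weight (\ref{eq:weight}) is $\chi(k,e,\omega(\by))\{1+c_1/n+\Os(n^{-3/2})\}$, where
\[
\chi(k,e,\omega)=\Poi(k;\tilde\nu(e,\omega))\,g_\vt(e)\prod_j(1+a_j)^{k_j^\circ}.
\]
The bounds in Lemma~\ref{lem:design} show that the first two derivatives of $\log\chi$ in $\omega$ are bounded by a polynomial in $|k|$ and $w(e)$.

By (F2), $\omega(\by)-\omega(\bx)=\Os(n^{-1})$. Its mean has the form
\begin{equation}\label{eq:drift}
c_2(k,\vt(\bx))/n+\Os(n^{-3/2}),
\end{equation}
with $c_2$ linear in $k$ and smooth in $\vt$. To see this, note that the cell frequencies change on average by $(rt-k^\circ)/n$, where $t=p(\vt(\bx))+\Os(n^{-1/2})$. This gives (\ref{eq:drift}) for $\vt$ and $a$, which are smooth functions of the frequencies. For $\xi_j$, first hold the parameter at $\vt(\bx)$. Given their number, the retained points of cell $j$ form a uniform subset, so they preserve the cell average in mean. The mean score of an inserted point is within $\Os(n^{-1/2})$ of that average. The mean change is thus $\Os(n^{-3/2})$. Moving the parameter to $\vt(\by)$ then adds $-\Sigma_j\{\vt(\by)-\vt(\bx)\}+\Os(n^{-3/2})$. This proves (\ref{eq:drift}).

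By Taylor's theorem, the mean weight is
\[
\chi(k,e,\omega(\bx))\big\{1+c_3(k,e,\vt(\bx))/n+\Os(n^{-3/2})\big\},\qquad c_3=c_1+c_2\cdot\nabla_\omega\log\chi(k,e,(\vt,0,0)).
\]
This expression is positive for every batch. Summing it over all batches, and not only those with $r\le l$, therefore gives an upper bound; for $l=L$ it adds nothing. The cutoffs on $|k|$ and $w$ have negligible effect.

Write $(1+a)^v=\prod_j(1+a_j)^{v_j}$. The leading term is
\[
\E_\vt\Big[1_{\{w\le n^\delta\}}\exp\sum_v\tilde\nu_v\{(1+a)^v-1\}\Big]=1+a\cdot\E_\vt\tilde m+\tfrac12a^\top\Omega a+\Os(n^{-3/2}),
\]
which is $1+\Os(n^{-3/2})$ by (\ref{eq:corr}). In the term of order $1/n$ we may set $a=\xi=0$. It becomes $c_*(\vt)/n$, where $c_*(\vt)$ is the mean of $c_3$ when $e\sim Q_\vt$ and $k\sim\Poi(\nu(e,\vt))$. This function is Lipschitz, by the polynomial bounds on the derivatives of $\log\chi$. Both claims about (\ref{eq:mass}) follow.

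Next we show that $c_*$ vanishes. By (\ref{eq:mass}), $W_r\le2$ everywhere. With (F1) and (F2), this shows that $R^\circ_\theta$ gives negligible mass to outputs $\by$ that are not $\theta$-typical. By (\ref{eq:density}), the total mass of $R^\circ_\theta$ is thus $1+\Os(n^{-3/2})$. The same mass equals $\E_\theta F_L(X_1,\dots,X_{n+L})$, which is $1+\{c_*(\theta)+o(1)\}/n$ by the equality case of (\ref{eq:mass}). Hence $c_*=0$ on $U_1$.

If $W_l(\bx)>0$, then $\vt(\bx)$ is within $\Os(n^{-1})$ of $U_1$. We conclude that
\begin{equation}\label{eq:subprob}
(1-n^{-4/3})F_l(\bx)\le1\qquad\text{whenever }W_l(\bx)>0.
\end{equation}

\subsection{The stopping rule}

Multiply all the weights, and hence $W_l$ and $F_l$, by $1-n^{-4/3}$. For $l=-L,\dots,L$, suppose that sampling has reached $\bx=(X_1,\dots,X_{n+l})$. Stop with probability $W_l/(1-F_l+W_l)$, read as zero if $W_l=0$. This is a probability by (\ref{eq:subprob}). On stopping, draw the output from $\mathsf W_l(\bx;\cdot)/W_l(\bx)$.

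Averaged over the orderings of $\bx$, the probability of stopping exactly at time $n+l$ is $W_l(\bx)$. Indeed, if this holds at the earlier times, the averaged probability of reaching time $n+l$ is $1-F_l+W_l$. By exchangeability, the output has the sub-probability law $(1-n^{-4/3})R^\circ_\theta$.

This attempt fails to stop with probability $O(n^{-4/3})$. If it fails, repeat it once on fresh observations, and after a second failure report anything. The output law is then the sum of two parts. One has density $1+O(n^{-4/3})$ with respect to $T_{n,\theta}$, on a set whose complement is $T_{n,\theta}$-negligible. The other has mass $O(n^{-8/3})$. Hence $\Hel^2=O(n^{-8/3})$. Failed attempts contribute $O(n^{-1/3})$ to $\E_\theta|N-n|$, so (\ref{eq:costdensity}) gives the statement about costs. This proves Proposition~\ref{prop:local}.\qed

\section{Proof of the remaining results}

\subsection{Combining local schemes}\label{app:glue}

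Fix a compact $\mathcal K\subset\Theta$. Near each point of $\mathcal K$, the cell probabilities of a fine partition determine $\theta$ in a Lipschitz way, because $\bar I$ is invertible. By identifiability and compactness, finitely many further events separate pairs of parameters that are not close. So there is a finite vector of event probabilities with a Lipschitz inverse on $\mathcal K$. By Hoeffding's inequality, the minimum distance estimator $\tilde\theta\in\mathcal K$ from $n_0$ observations satisfies
\[
\sup_{\theta\in\mathcal K}P_\theta(|\tilde\theta-\theta|>t)\le C\exp(-cn_0t^2).
\]

Suppose that we have finitely many schemes from Proposition~\ref{prop:local}, with neighborhoods $U_i$ and cost functions $\rho_i$. Let $U_i'$ be open sets with compact closure in $U_i$, and put $z_i=\sup_{\theta\in U_i}\E_\theta\rho_i$. Compute $\tilde\theta$ from the first $n_0=\lceil\sqrt n\rceil$ observations, and use these as the first $n_0$ coordinates of $\by$. Call $i$ \emph{eligible} if $\tilde\theta$ is within $n^{-1/8}$ of $U_i'$.

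Run the eligible scheme with smallest $z_i$ on fresh observations, for sample size $n-n_0$. If none is eligible, complete $\by$ with $n-n_0$ real observations, compute a new estimate $\tilde\theta'$ from $n^3$ further ones, and draw $e$ from $Q_{\tilde\theta'}$. This fallback has squared Hellinger error at most $C\,\E|\tilde\theta'-\theta|^2=O(n^{-3})$.

Except with negligible probability, every eligible $i$ has $\theta\in U_i$, and every $i$ with $\theta\in U_i'$ is eligible. Also $N=O(n^3)$ always. Conditioning on the first $n_0$ observations shows that the combined scheme has Hellinger error $O(n^{-4/3})$ uniformly on $\mathcal K$, and that
\begin{equation}\label{eq:glue}
\E_\theta N-n\le z_i+o(1)\qquad\text{uniformly on }\mathcal K\cap U_i'.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}(b)}

Bounded functions are $L^1$-dense among the admissible $\alpha$ in (\ref{eq:z}), and $\lambda$ is Lipschitz. Let $t$ be rational, and let $\theta_0$ be nonlattice with $z(\theta_0)<t$. We can then choose $\alpha$ and $\varepsilon$ in (\ref{eq:rho}) so that $\E_{\theta_0}\rho<t$. Shrinking $U$ gives a local scheme with $\sup_U\E_\theta\rho<t$ and $\theta_0\in U'$. By the Lindel\"of property, countably many of these sets $U'$ cover all such $\theta_0$. Collect them over all rational $t$ into one list. Then $\inf\{z_i:\theta\in U_i'\}\le z(\theta)$ at every nonlattice $\theta$.

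Let $\mathcal K_k$ be increasing compact sets whose interiors cover $\Theta$. Combine the first $k$ schemes of the list on $\mathcal K_k$. There is an increasing sequence $n_k$ such that, for $n\ge n_k$, the Hellinger error of this combination is at most $1/(kn)$ and the remainder in (\ref{eq:glue}) is at most $1/k$. Use the $k$th combination for $n_k\le n<n_{k+1}$. The resulting sequence is faithful, and $\limsup_n(\E_\theta N-n)\le z(\theta)$ at every nonlattice $\theta$. Part (a) completes the proof.\qed

\subsection{Proof of Theorem \ref{thm:observed}(b) and (c)}

Put $\rho_*=\lambda(J-\alpha)$. Take bounded admissible functions converging to $\alpha$ in $L^1$, and let $\varepsilon\to0$ in (\ref{eq:rho}). This gives local schemes at $\theta$ with $\rho_k\to\rho_*$ in $L^1(Q_\theta)$. At stage $k$, apply Section~\ref{app:glue} on $\mathcal K_k$ with the $k$th scheme alone, and diagonalize as above. By Proposition~\ref{prop:local}, the resulting faithful sequence satisfies
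\[
\sup_B\Big|\E_\theta[1_B(N-n)]-\int_B\rho_*\,dT_{n,\theta}\Big|\to0.
\]
It is therefore efficient at $\theta$. Taking $B=\{\pm(\mathcal D_n-\rho_*)>\eta,\ |\rho_*|\le t\}$ and using faithfulness shows that these events have probability tending to zero. Since $\eta>0$ and $t$ are arbitrary, this proves (b).

For (c), choose coordinates in which the point under consideration is $0$ and $I=\Id$. For positive definite $\Xi$, let $Q^\Xi_\theta=\mathcal N(\zeta(\theta),\Xi^{-1})$, where $\zeta$ is defined by
\[
b\cdot\zeta(\theta)=b\cdot\theta-\tfrac12\theta^\top\Gamma(b)\theta\qquad(b\in\R^d)
\]
and $\Gamma$ is evaluated at $0$. At $\theta=0$ we have $u=\Xi e$ and $G=\Xi+\Gamma(u)$, so $J\equiv\Xi$.

Take $\Xi_0\in V$ with a unit eigenvector $h$ and eigenvalue $\mu\ne0$, and let $\Xi=\Id+hh^\top$. By convexity of $\lambda$, the experiment $Q^\Xi$ has $z=2$. For small $|t|$, the function $\alpha=t\,\mathrm{sign}(e_1)\,\Xi_0$ gives $\lambda(J-\alpha)=2-t\mu\,\mathrm{sign}(e_1)$, and so attains the infimum. By (b), different values of $t$ give different limiting observed costs.

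If $d=1$, then $V=\R$ and $z=\E J/I$. For integrable $\rho_*$ with mean $z$, apply (b) to $\alpha=J-\rho_*I$.\qed

\subsection{Proof of Corollary \ref{cor:fisher}}

The two bounds follow from Jensen's inequality and from the choice $\alpha=0$. Suppose that $V$ and $I$ span $\Sym$. Split $J-I^Q=\alpha+tI$ linearly, with $\alpha\in V$ and $t\in\R$. Both have mean zero, so $\E\lambda(J-\alpha)=\lambda(I^Q)$.

Otherwise, in coordinates with $I=\Id$, there is a nonzero $\Xi_1\in\Sym$ of trace zero that is orthogonal to $V$. Let the historical experiment record a fair sign $\epsilon$ and then an observation from $Q^{c\,\Id+\epsilon\Xi_1}$, with $c$ large. Then $J=c\,\Id+\epsilon\Xi_1$ and $\lambda(I^Q)=c$. For small $t>0$, the matrices $\Id/d\pm t\Xi_1$ are positive semidefinite with trace one. Hence every admissible $\alpha$ satisfies
\[
\E\lambda(J-\alpha)\ge\E\tr\{(\Id/d+t\epsilon\Xi_1)(J-\alpha)\}=c+t\tr\Xi_1^2,
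\]
and so $z>\lambda(I^Q)$.\qed

\end{document}
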